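\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\I}{\mathscr{I}}

\begin{document}

\title{Boundary and internal layers of vector Allen-Cahn minimizers: a short proof by calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sharp energy bounds and pointwise estimates of Alikakos and Fusco for minimizers of the vector Allen-Cahn energy with Dirichlet data. In their planar problem, one integration by parts against an explicit Lipschitz function shows that every small disc away from the limiting interface carries energy $\mathrm{O}(\eps)$. This settles the boundary layer and the internal layer cases together. The width of the region containing the layers improves from $\eps^{1/4}$ to $\eps^{1/2}$, and the logarithmic factors disappear.
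\end{abstract}

\section{Introduction}
This paper deals with the system
\begin{equation}\label{system}
\eps^2\Delta u=W_u(u),\qquad u:\Omega\subset\R^n\to\R^m,\quad n\ge2,\ m\ge1,
\end{equation}
on a bounded connected open set $\Omega$. On the potential we assume
\begin{description}
\item[h$_1$] $W\in C^2(\R^m)$ is nonnegative and $A=\{W=0\}$ consists of $N\ge2$ points, at each of which $W_{uu}$ is positive definite. For some $M>0$ we have $W_u(p)\cdot p>0$ whenever $|p|>M$.
\end{description}
The solutions we consider are the minimizers $u=u_\eps$ of
\begin{equation}\label{min}
J^\eps_\Omega(v)=\int_\Omega e_\eps(v),\qquad e_\eps(v)=\frac\eps2|\nabla v|^2+\frac1\eps W(v),\qquad v=g_\eps\ \text{ on }\partial\Omega .
\end{equation}
The data are uniformly bounded, and we take $M$ so large that $|g_\eps|\le M$.

The theory of $\Gamma$-convergence \cite{Mo,B,Ga} identifies the limits of $u_\eps$ with minimal partitions, but gives no rate. Alikakos and Fusco \cite{AF} obtained rates in two examples, with no symmetry assumption, by matching an upper bound for the energy with a lower bound on a part of $\Omega$. Their method, based on slicing, was later developed for junctions \cite{AG,Ge,AFG}; see \cite{SS,Fu} for other approaches. Our purpose is to prove their three main theorems by a simpler argument.

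In the first example $\partial\Omega$ is of class $C^2$ and $g_\eps\equiv b\in\R^m\setminus A$. Call $\int(\frac12|v'|^2+W(v))\,ds$ the \emph{action} of a path $v$, and let $\sigma^+$ be the least action of a path from $b$ to $A$. In the statements below $\xi^+=\max\{\xi,0\}$, $u_\eps$ is any minimizer of \eqref{min} with $0<\eps\le\eps_0$, and the positive constants $\eps_0,k,K,C$ depend neither on $\eps$ nor on the minimizer.

\begin{theorem}\label{T1}
If $g_\eps\equiv b$, then $|J^\eps_\Omega(u_\eps)-\sigma^+\mathcal H^{n-1}(\partial\Omega)|\le C\eps$, and there is $a\in A$ such that
\[
|u_\eps(x)-a|\le Ke^{-\frac k\eps(d(x,\partial\Omega)-C\eps^{1/n})^+},\qquad x\in\Omega .
\]
\end{theorem}

The second example is the main one. Given $a_-\in A$, there are $a_+\in A\setminus\{a_-\}$ and an orbit $\bar u:\R\to\R^m$ with $\bar u(\pm\infty)=a_\pm$ that has the least action among all paths from $a_-$ to $A\setminus\{a_-\}$ \cite[Theorem 2.1]{AFS}. Let $\sigma$ be its action. For $l,h>0$ put $R=(0,l)\times(0,h)$ and $\partial^+\Omega=(0,l)\times\{0,h\}$. Points of the plane are written $z=(x,y)$. The hypotheses, those of \cite{AF}, are
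\begin{description}
\item[h$_2$] $\Omega\subset\R^2$ is of class $C^{1,\alpha}$ and $\Omega\cap\bar R=[0,l]\times(0,h)$.
\item[h$_3$] $g_\eps\in C^{1,\alpha}(\partial\Omega;\R^m)$ equals $a_-$ on $\partial\Omega\setminus\partial^+\Omega$ and $a_+$ on $(C_0\eps,l-C_0\eps)\times\{0,h\}$. On $\partial^+\Omega$ it satisfies $\eps|g_{\eps,x}|+\eps^{1+\alpha}[g_{\eps,x}]_\alpha\le C$.
\end{description}
When $l\ne h$ we denote by $\Sigma$ the union of the two shorter sides of $\bar R$.

\begin{theorem}[$l<h$, The Boundary Layer Case]\label{T2}
We have
\[
\begin{split}
&2\sigma l-C\eps\le\int_R\Big(\frac\eps2\Big|\frac{\partial u_\eps}{\partial y}\Big|^2+\frac1\eps W(u_\eps)\Big)\le J^\eps_\Omega(u_\eps)\le2\sigma l+C\eps,\\
&|u_\eps(z)-a_-|\le Ke^{-\frac k\eps(d(z,\partial^+\Omega)-C\eps^{1/2})^+},\qquad z\in\Omega .
\end{split}
\]
\end{theorem}

\begin{theorem}[$l>h$, The Internal Layer Case]\label{T3}
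Let $D$ be the union of the horizontal segments in $\Omega$ that start on $\Sigma$ and have length at most $C\eps^{1/2}$. Then
\[
\begin{split}
&2\sigma h-C\eps\le\int_D\Big(\frac\eps2\Big|\frac{\partial u_\eps}{\partial x}\Big|^2+\frac1\eps W(u_\eps)\Big)\le J^\eps_\Omega(u_\eps)\le2\sigma h+C\eps,\\
&|u_\eps(z)-a_-|\le Ke^{-\frac k\eps(d(z,\Sigma)-C\eps^{1/2})^+},\qquad z\in\Omega\setminus R,\\
&|u_\eps(z)-a_+|\le Ke^{-\frac k\eps(d(z,\Sigma)-C\eps^{1/2})^+},\qquad z\in R .
\end{split}
\]
\end{theorem}

These statements contain Theorems 1.1--1.3 of \cite{AF}. The widths there are $\eps^{1/(3(n-1))}$, $\eps^{1/4}|\ln\eps|^{3/2}$ and $\eps^{1/4}$. In Theorem \ref{T3}, note that $d(z,\Sigma)\ge d(z,R)$ outside $R$ and $d(z,\Sigma)\ge d(z,\Omega\setminus R)$ inside $R$. (The constant $2\sigma h$ is the one proved in \cite[\S4]{AF}; the introduction of that paper prints $2\sigma l$.) For $l<h$ the upper bound in \cite{AF} has the error $\eps|\ln\eps|^3$, and the logarithm was expected to be necessary. Without it, subtraction gives $\int_\Omega|\partial_xu_\eps|^2\le C$. We do not revisit the separate result of \cite{AF} that the boundary layer is thicker than $\mathrm O(\eps)$.

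The proof of Theorems \ref{T2} and \ref{T3} rests on one observation. Let $f$ be the least action needed to go from $a_-$ to $u_\eps(z)$, so that $|\nabla f|\le e_\eps(u_\eps)$. For a $1$-Lipschitz function $\psi$, the integral $\int_\Omega df\wedge d\psi$ is a lower bound for the energy. Up to $\mathrm O(\eps)$ it depends only on the values of $\psi$ at the four vertices of $R$. We can keep these values optimal and make $\psi$ constant on a prescribed disc, provided the disc misses two thin ellipses around $\Sigma$. Such a disc has energy $\mathrm O(\eps)$, which is too little if it is centered on a layer and its radius is a large multiple of $\eps$. This replaces the selection of good sections, the classification of one-dimensional profiles, the oblique slicing and the maximum principle for minimizers used in \cite{AF}. The argument is the same for $l<h$ and $l>h$.

The ingredients have precedents. The inequality for $\nabla f$ is the classical one of \cite{Mo,B}. Testing with $1$-Lipschitz functions is the duality for minimal connections of Brezis, Coron and Lieb \cite{BCL}. It was used for Ginzburg-Landau lower bounds, with test functions made constant on small balls, by Sandier \cite{Sa} and by Bourgain, Brezis and Mironescu \cite{BBM}. In \cite{AFG} a calibration is applied to the limiting partition, while the bound at positive $\eps$ comes from slicing. A square root localization for the triple junction appears in \cite{Ge}. The shortened normal field of \S3 is familiar from relative entropy arguments such as \cite{FM}, and finer energy expansions for the scalar version of the first example are in \cite{FKL}. Lemma \ref{density} is a form of the density estimate of Caffarelli and C\'ordoba \cite{CC}, extended to systems in \cite{AF2}. We prove it with a plain cut-off, in the spirit of \cite[Appendix]{CMN}.

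Section 2 contains three elementary lemmas. Theorem \ref{T1} is proved in \S3. Theorems \ref{T2} and \ref{T3} are proved in \S4, which uses neither \S3 nor part (ii) of Lemma \ref{density}.

\section{Basic Lemmas}
From now on $u=u_\eps$ is a minimizer in one of the two examples, $\eps$ is small, and $c,C$ are positive constants independent of $\eps$ and $u$. By $\mathbf h_1$ we have $A\subset\bar B_M$, and we can fix $\delta>0$ such that the points of $A$ are more than $2\delta$ apart and
\begin{equation}\label{W}
\begin{split}
&c\,d(p,A)^2\le W(p)\le C\,d(p,A)^2\qquad\text{for }|p|\le M,\\
&W_u(p)\cdot(p-a)\ge c|p-a|^2\qquad\text{for }|p-a|\le\delta,\ a\in A .
\end{split}
\end{equation}
The \emph{diffuse interface} is $\I=\{x\in\Omega:d(u(x),A)\ge\delta\}$.

Projecting onto $\bar B_M$ would lower the energy if $|u|>M$ on a set of positive measure. Thus $u$ is a bounded solution of \eqref{system}. The map $u(\eps\,\cdot)$ has bounded Laplacian, and its domain and boundary values are uniformly $C^{1,\alpha}$ on unit balls. The local $C^{1,\alpha}$ estimates for the Poisson equation \cite[\S8.11]{GT} then give $u\in C^2(\Omega)\cap C^1(\bar\Omega)$ and
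\begin{equation}\label{lip}
|u|\le M,\qquad|\nabla u|\le C/\eps .
\end{equation}
We also use the standard fact that a solution of $v''=W_u(v)$ that tends to a point of $A$ does so exponentially, with $v'$ decaying exponentially as well.

For $p,q\in\R^m$ let $\phi_q(p)$ be the infimum of the action over $H^1$ paths from $q$ to $p$, defined on arbitrary bounded intervals.

\begin{lemma}\label{metric}
The function $\phi_q$ is locally Lipschitz, $\phi_q(q)=0$, and
\begin{equation}\label{quad}
|\phi_q(p)-\phi_q(a)|\le C|p-a|^2,\qquad|p|\le M,\ a\in A .
\end{equation}
For each unit vector $\nu$, wherever the derivative on the left exists,
\begin{equation}\label{MM}
|\partial_\nu(\phi_q\circ u)|\le\frac\eps2|\partial_\nu u|^2+\frac1\eps W(u).
\end{equation}
In particular $|\nabla(\phi_q\circ u)|\le e_\eps(u)$ almost everywhere.
\end{lemma}
\begin{proof}
Prolong a path ending at $p$ by the segment $[p,p']$, run at constant speed, and optimize the speed. This gives
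\[
|\phi_q(p')-\phi_q(p)|\le|p'-p|\max_{[p,p']}\sqrt{2W}.
\]
With \eqref{W} we get \eqref{quad}. We also get $|\partial_\nu(\phi_q\circ u)|\le\sqrt{2W(u)}\,|\partial_\nu u|$, and \eqref{MM} follows by Young's inequality.
\end{proof}

Fix $r_\Omega>0$ such that every component of $\partial\Omega$ has diameter larger than $2r_\Omega$.

\begin{lemma}\label{density}
Let $x\in\I$ and $r\ge\eps$. Then $J^\eps_{\Omega\cap B_r(x)}(u)\ge c\,r^{n-1}$ in each of the following cases:
\begin{enumerate}
\item[(i)] $n=2$, $r\le r_\Omega$, and $g_\eps\equiv a^*\in A$ on the (possibly empty) set $\partial\Omega\cap\bar B_r(x)$;
\item[(ii)] $B_r(x)\subset\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Rescale so that $\eps=1$ and $x=0$, and drop the superscript of $J$. In case (i) extend $u$ by $a^*$ to $\bar B_r\setminus\Omega$, which adds no energy. By \eqref{lip}, $u$ is $C$-Lipschitz on $\bar B_r$. For $1\le s\le r$ put $E(s)=J_{B_s}(u)$ and $S_s=\bar B_s\setminus B_{s-1}$. Since $W(u)\ge c$ within a fixed distance of any point of $\I$,
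\begin{equation}\label{hit}
S_s\cap\I\ne\emptyset\quad\Rightarrow\quad J_{S_s}(u)\ge c_0>0;\qquad\text{in particular }E(1)\ge c_0 .
\end{equation}
For $a\in A$, the map $a+(|\cdot|-s+1)^+(u-a)$ is a competitor for $u$ in $B_s$, provided $B_s\subset\Omega$ or $a=a^*$. It equals $a$ in $B_{s-1}$, so minimality and \eqref{W} give
\begin{equation}\label{cut}
E(s)\le C\int_{S_s}\big(|\nabla u|^2+|u-a|^2\big).
\end{equation}

2. Case (i). Suppose that $S_s$ misses $\I$. As $S_s$ is connected, $|u-a|<\delta$ on $S_s$ for a single $a\in A$. If $B_s\not\subset\Omega$, then $\partial\Omega$ meets $\partial B_s$ by the choice of $r_\Omega$, and so $a=a^*$. Hence \eqref{cut} applies, and with \eqref{W} it gives $c_0\le E(s)\le CJ_{S_s}(u)$. In view of \eqref{hit}, every annulus $S_s$ therefore carries energy at least $c$. Now sum over $s=1,\dots,\lfloor r\rfloor$.

3. Case (ii). Put $\Theta(s)=s^{1-n}E(s)$, and suppose that $4\le s\le r$ and $\Theta(s)\le\eta$, with $\eta$ small. The part of $B_s$ where $d(u,A)\ge\delta/2$ has measure at most $CE(s)\le|B_s|/2$. So for some $a\in A$ the function $f=\min\{(|u-a|-\delta/2)^+,\delta/2\}$ vanishes on a subset of $B_s$ of measure at least $|B_s|/2N$. For such functions the Sobolev-Poincar\'e inequality reads $\|f\|_{L^{n/(n-1)}(B_s)}\le C\|\nabla f\|_{L^1(B_s)}$. By \eqref{W} we have $|\nabla f|\le Ce_1(u)$ and $|u-a|^2\le CW(u)+Cf^{n/(n-1)}$. Therefore
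\[
\int_{B_s}\big(|\nabla u|^2+|u-a|^2\big)\le C\big(E(s)+E(s)^{\frac n{n-1}}\big).
\]
There are at least $s/4$ non-overlapping unit shells between the radii $s/2$ and $s$. Using \eqref{cut} on the one with the smallest integral, we find
\[
\Theta(s/2)\le C\big(s^{-1}+\eta^{\frac1{n-1}}\big)\Theta(s).
\]
Fix $s_0\ge4$ large and then $\eta$ small, so that $C(s_0^{-1}+\eta^{1/(n-1)})\le1$ and $\eta s_0^{n-1}<c_0$. If $\Theta(r)\le\eta$, repeated halving produces $s\in[1,s_0]$ with $\Theta(s)\le\eta$. Then $E(1)<c_0$, contrary to \eqref{hit}. Thus $\Theta(r)>\eta$.
\end{proof}

\begin{lemma}\label{decay}
Let $w$ be continuous on $\bar B_r(x)$ with $|w|\le\delta$. Suppose that each point of $B_r(x)$ where $w\ne0$ has a neighborhood in $\Omega$ on which $w=u-a$ for some $a\in A$. Then $|w(x)|\le Ce^{-cr/\eps}$.
\end{lemma}
\begin{proof}
By \eqref{system} and \eqref{W} there is $\kappa>0$ such that $\eps^2\Delta|w|^2\ge\kappa^2|w|^2$ where $w\ne0$. The function
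\[
\beta(\xi)=\frac{\delta^2}{\cosh(\kappa r/(\eps\sqrt n))}\sum_{i=1}^n\cosh\frac{\kappa(\xi_i-x_i)}\eps
\]
is positive, solves $\eps^2\Delta\beta=\kappa^2\beta$, and is at least $\delta^2$ on $\partial B_r(x)$. Hence $|w|^2-\beta$ has no positive maximum, and $|w(x)|^2\le\beta(x)$.
\end{proof}

\section{Example 1}
Here $g_\eps\equiv b$. Write $\rho(x)=d(x,\partial\Omega)$ and fix $\rho_0>0$ such that $\rho$ is $C^2$ on $\{\rho\le\rho_0\}$. By the direct method, the action has a minimizer $\bar u_+$ among paths on $[0,\infty)$ starting at $b$. Having finite action, it tends to a point of $A$. Its action is $\sigma^+$, and $\sigma^+\le\phi_b(a)$ for every $a\in A$.

\begin{proposition}[Upper and Lower Bound]\label{ex1}
We have
\[
\sigma^+\mathcal H^{n-1}(\partial\Omega)-C\eps\le\int_\Omega\Big(1-\frac\rho{\rho_0}\Big)^+e_\eps(u)\le J^\eps_\Omega(u)\le\sigma^+\mathcal H^{n-1}(\partial\Omega)+C\eps .
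\]
\end{proposition}
\begin{proof}
1. For the last inequality, test with $\bar u_+(\rho/\eps)$. Its energy density is a function of $\rho$, bounded by $C\eps^{-1}e^{-c\rho/\eps}$, whose integral over $(0,\infty)$ is $\sigma^+$. Since $\mathcal H^{n-1}(\{\rho=t\})\le\mathcal H^{n-1}(\partial\Omega)+Ct$ for $t\le\rho_0$, the coarea formula gives the bound.

2. Let $f=(\sigma^+-\phi_b(u))^+$. Then $f=\sigma^+$ on $\partial\Omega$, and $f\le CW(u)$ by \eqref{quad} and \eqref{W}. Hence $\int_\Omega f\le C\eps$ by Step 1. The Lipschitz field $X=-(1-\rho/\rho_0)^+\nabla\rho$ is the outer normal on $\partial\Omega$. By the divergence theorem and Lemma \ref{metric},
\[
\sigma^+\mathcal H^{n-1}(\partial\Omega)=\int_\Omega\big(X\cdot\nabla f+f\operatorname{div}X\big)\le\int_\Omega|X|\,e_\eps(u)+C\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{ex1} contains the energy estimate, and by subtraction it gives $\int_\Omega\rho\,e_\eps(u)\le C\eps$. Let $x\in\I$ with $r=\rho(x)/2\ge\eps$. On $B_r(x)$ we have $\rho\ge r$, so Lemma \ref{density}(ii) yields $cr^n\le C\eps$. Thus $\I\subset\{\rho<t\}$ with $t=C\eps^{1/n}$. For small $t$ the set $\{\rho\ge t\}$ is connected, so on it $|u-a|<\delta$ for a single $a\in A$. If $\rho(x)>t$, apply Lemma \ref{decay} to $u-a$ on the ball of center $x$ and radius $\rho(x)-t$. If $\rho(x)\le t$, use $|u-a|\le2M$.
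\end{proof}

\begin{remark}
The well $a$ is one of those nearest to $b$. Indeed $|u-a|\le C\eps$ on $\{\rho=2t\}$, and integrating \eqref{MM} along normals gives $J^\eps_\Omega(u)\ge(\phi_b(a)-Ct)\mathcal H^{n-1}(\partial\Omega)$. Since $A$ is finite, $\phi_b(a)=\sigma^+$ for small $\eps$. We also note that for $\eps\ge\eps_0$ the pointwise estimate holds trivially, with a larger $K$.
\end{remark}

\section{Example 2}
We now assume $\mathbf h_1$--$\mathbf h_3$ and set $\ell=\min\{l,h\}$.

\subsection{The upper bound}
The test map has its layers bent slightly into $R$. This leaves room for the tails of $\bar u$, and the bending costs only $\mathrm O(\eps)$.

\begin{proposition}\label{upper}
$J^\eps_\Omega(u)\le2\sigma\ell+C\eps$.
\end{proposition}
\begin{proof}
1. Let $G$ equal $g_\eps$ on the horizontal sides of $R$ and $a_-$ on the vertical ones. It is $C/\eps$-Lipschitz on $\partial R$. At distance larger than $C_0\eps$ from the vertices, it equals $a_+$ on the horizontal sides and $a_-$ on the vertical sides. Using only these properties we extend $G$ to $R$ with energy at most $2\sigma l+C\eps$. Exchanging $x$ with $y$, $a_+$ with $a_-$, and $\bar u(s)$ with $\bar u(-s)$ then gives an extension with energy at most $2\sigma h+C\eps$. Either one, continued by $a_-$ in $\Omega\setminus R$, is admissible in \eqref{min}.

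2. For $T\ge1$ and $\pm s\ge0$ define the truncated profile
\[
q(s,T)=\bar u(s)+\min\{(|s|-T)^+,1\}\,(a_\pm-\bar u(s)).
\]
It equals $\bar u(s)$ for $|s|\le T$ and $a_\pm$ for $\pm s\ge T+1$. By the exponential convergence of $\bar u$,
\[
|q_s|+|q_T|\le Ce^{-c|s|},\qquad\int_\R\Big(\frac12|q_s|^2+W(q)\Big)ds\le\sigma+Ce^{-cT}.
\]
On $\bar R$ put
\[
v(x,y)=q\Big(T(x)+1-\frac{\min\{y,h-y\}}\eps,\,T(x)\Big),\qquad T(x)=\Big(1+\frac{\min\{x,l-x\}}\eps\Big)^{1/3}.
\]
Integrating first in $y$ and then setting $\xi=x/\eps$, we obtain
\[
\begin{split}
J^\eps_R(v)&\le\int_0^l\big(2\sigma+Ce^{-cT}+C\eps^2|T'|^2\big)dx\\
&\le2\sigma l+C\eps\int_0^\infty\big(e^{-c(1+\xi)^{1/3}}+(1+\xi)^{-4/3}\big)d\xi\le2\sigma l+C\eps .
\end{split}
\]

3. The map $v$ is bounded and $C/\eps$-Lipschitz. It equals $a_+$ on the horizontal sides, and $a_-$ on the vertical sides where $4\eps\le y\le h-4\eps$. So $G-v$ vanishes on $\partial R$ except within $C\eps$ of the vertices. Extend $G-v$ to a bounded $C/\eps$-Lipschitz map supported in four discs of radius $C\eps$, and add it to $v$. The result equals $G$ on $\partial R$. The energy changes by $\mathrm O(\eps)$, because the discs have area $\mathrm O(\eps^2)$ and the energy density is $\mathrm O(1/\eps)$.
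\end{proof}

\subsection{The lower bound}
Group the vertices of $R$ into the diagonal pairs $\mathcal P=\{(0,0),(l,h)\}$ and $\mathcal Q=\{(l,0),(0,h)\}$, and define
\[
\theta(z)=d(z,\mathcal P)+d(z,\mathcal Q)-\ell,\qquad z\in\R^2 .
\]
Each vertex is at distance exactly $\ell$ from the other pair. Hence
\begin{equation}\label{theta}
0\le\theta(z)\le2\,d(z,\mathcal P\cup\mathcal Q).
\end{equation}
Throughout the rest of the paper $f=\phi_{a_-}(u)$. Note that $\phi_{a_-}(a_+)=\sigma$, by the minimality of $\bar u$ and Lemma \ref{metric}.

\begin{proposition}\label{lower}
If $z\in\R^2$ and $0<2r\le\theta(z)$, then
\[
J^\eps_{\Omega\setminus B_r(z)}(u)\ge2\sigma\ell-C\eps,
\]
with $C$ independent of $z$ and $r$.
\end{proposition}
\begin{proof}
1. Let
\[
\psi(\zeta)=\min\big\{d(\zeta,\mathcal P),\ d(z,\mathcal P)-r+(|\zeta-z|-r)^+\big\}.
\]
This function is $1$-Lipschitz, and on $B_r(z)$ it equals the constant $d(z,\mathcal P)-r$. Clearly $\psi\le0$ on $\mathcal P$. On $\mathcal Q$ the first entry of the minimum is $\ell$, and the second is at least $\ell+\theta(z)-2r$. So $\psi\ge\ell$ on $\mathcal Q$.

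2. The function $f$ is bounded and Lipschitz. It vanishes on $\partial\Omega\setminus\partial^+\Omega$, and it equals $\sigma$ on $\partial^+\Omega$ except on a set of length $4C_0\eps$. By Lemma \ref{metric} and Green's formula,
\[
\begin{split}
J^\eps_{\Omega\setminus B_r(z)}(u)&\ge\int_\Omega(f_x\psi_y-f_y\psi_x)=\int_0^l\big((f\psi_x)(x,0)-(f\psi_x)(x,h)\big)dx\\
&\ge\sigma\big(\psi(l,0)-\psi(0,0)-\psi(l,h)+\psi(0,h)\big)-C\eps\ \ge\ 2\sigma\ell-C\eps .
\end{split}
\]
To justify this, carry out the computation with mollifications of $\psi$. They are $1$-Lipschitz, are constant on slightly smaller discs, and converge uniformly to $\psi$.
\end{proof}

\subsection{The structure of minimizers}

\begin{proposition}\label{local}
$\theta\le C\eps$ on $\I$.
\end{proposition}
\begin{proof}
Let $r=\lambda\eps$, where $\lambda\ge\max\{1,C_0\}$ is a constant to be chosen, and suppose that $z\in\I$ and $\theta(z)>8r$. By \eqref{theta}, $z$ is at distance larger than $4r$ from the vertices. Since $\partial\Omega$ is $C^1$ and $\eps$ is small, any two points of $\partial\Omega\cap\bar B_r(z)$ are joined by an arc of $\partial\Omega$ inside $\bar B_{3r}(z)$. This arc stays farther than $C_0\eps$ from the vertices, so $g_\eps$ is constant on it, equal to $a_+$ or $a_-$. Lemma \ref{density}(i) therefore applies. With Propositions \ref{upper} and \ref{lower} it gives
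\[
c\lambda\eps\le J^\eps_{\Omega\cap B_r(z)}(u)=J^\eps_\Omega(u)-J^\eps_{\Omega\setminus B_r(z)}(u)\le C\eps .
\]
As $c$ and $C$ do not depend on $\lambda$, this is impossible for $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
The upper bounds are Proposition \ref{upper}.

1. \emph{Location of the layers.} Let $z\in\I$. By Proposition \ref{local}, $|z-P|+|z-Q|\le\ell+C\eps$ for some $P\in\mathcal P$ and $Q\in\mathcal Q$. The segment $PQ$ is a side of $R$ of length at most $\ell+C\eps$. Since $l\neq h$ and $\eps$ is small, it is a short side. Thus $z$ lies in an ellipse with foci $P,Q$ and minor axis $\mathrm O(\eps^{1/2})$. Consequently, for a suitable $t=C\eps^{1/2}>C_0\eps$, the set
\[
V=\{z\in\R^2:d(z,\Sigma)\ge t\}
\]
does not meet $\I$.

2. \emph{The pointwise estimates.} If $l<h$, put $u_0=a_-$ in $\Omega$. If $l>h$, put $u_0=a_+$ in $R$ and $u_0=a_-$ in $\Omega\setminus R$. Let $w=u-u_0$ in $\Omega$ and $w=0$ outside $\Omega$. The map $u_0$ is locally constant in $\Omega\setminus\Sigma$, and by $\mathbf h_3$ its trace on $\partial\Omega\cap V$ is $g_\eps$. So $w$ is continuous on $V$.

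A point with $|w|=\delta$ belongs to $\I$, so there is no such point in $V$. The set $V$ is connected, being the complement of two convex sets with disjoint compact closures, and $w$ vanishes near infinity. It follows that $|w|<\delta$ on $V$. When $d(z,\Sigma)>t$, we apply Lemma \ref{decay} on the disc of center $z$ and radius $d(z,\Sigma)-t$. Otherwise we use $|w|\le2M$. This gives
\begin{equation}\label{final}
|u(z)-u_0(z)|\le Ke^{-\frac k\eps(d(z,\Sigma)-t)^+},\qquad z\in\Omega,
\end{equation}
which is the pointwise assertion of both theorems.

3. \emph{The lower bounds.} By \eqref{final}, $|u-u_0|\le C\eps$ at the points of $\Omega$ at distance $2t$ from $\Sigma$.

Let $l<h$ and $x\in(C_0\eps,l-C_0\eps)$. On each of the segments $\{x\}\times[0,2t]$ and $\{x\}\times[h-2t,h]$, the map $u$ equals $a_+$ at one end and is within $C\eps$ of $a_-$ at the other. By \eqref{quad}, $f$ changes by at least $\sigma-C\eps$ along each of them. Integrating \eqref{MM} over these segments, and then in $x$, gives the lower bound of Theorem \ref{T2}.

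Let $l>h$ and $y\in(0,h)$. Start at $(2t,y)$, where $|u-a_+|\le C\eps$, and move left until reaching either $(-2t,y)$ or $\partial\Omega$. In both cases $|u-a_-|\le C\eps$ at the end point. Again $f$ changes by at least $\sigma-C\eps$, and the same holds moving right from $(l-2t,y)$. The interiors of these segments lie in $D$ if the constant defining $D$ is large enough. Integrating \eqref{MM} over them, and then in $y$, gives the lower bound of Theorem \ref{T3}.
\end{proof}

\begin{remark}
The hypothesis $l\ne h$ enters only in the last proof. For $l=h$, Proposition \ref{local} still places the diffuse interface within $C\eps^{1/2}$ of $\partial R$.
\end{remark}

\end{document}
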